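\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Ascr}{\mathcal A}
\newcommand{\Bscr}{\mathcal B}
\newcommand{\Dscr}{\mathcal D}
\newcommand{\Escr}{\mathcal E}
\newcommand{\Fscr}{\mathcal F}
\newcommand{\Gscr}{\mathcal G}
\newcommand{\Hscr}{\mathcal H}
\newcommand{\Tscr}{\mathcal T}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\med}{med}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

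\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Spherical twists on K3 surfaces via slope stability]{Spherical twists on K3 surfaces and exceptional collections on Fano threefolds via slope stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Nordskova and Van den Bergh showed that the spherical twists on a K3 surface of Picard rank $1$ generate a free group, and they described a basis. Their proof rests on the theorem of Bayer and Bridgeland on the space of stability conditions. We give a proof which does not use this space. Its ingredients are slope stability of sheaves, the Hodge index inequality and the topology of the plane.

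We also give a uniform proof of their second main result: mutations and shifts act freely and transitively on the full exceptional collections on $\PP^3$, $Q_3$, $V_5$ and $V_{22}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $Y$ be a complex projective K3 surface with $\Pic(Y)=\ZZ H$, where $H$ is ample and $H^2=2\delta$. Let $\Gscr\subset\Aut\Dscr^b(Y)$ be the group generated by the twists $T_S$ along all spherical objects $S$. To a spherical vector bundle $E$ of rank $r$ with $c_1(E)=lH$ one attaches the \emph{root point}
\[
p_E=\frac lr+\frac{i}{r\sqrt\delta}
\]
of the upper half-plane $\HH$. The hyperbolic point reflections at the root points generate a Fuchsian group $G$, which permutes these points. The first main result of Nordskova and Van den Bergh \cite{NVdB} reads as follows. Ford domains are recalled in \S\ref{sec:ford}.

\begin{theorem}[Theorem \ref{thm:free}]\label{thm:introfree}
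Let $(E_i)_{i\in I}$ be spherical vector bundles whose root points lie in a Ford domain for $G$ and form a set of representatives for the $G$-orbits of root points. Then the $T_{E_i}$ freely generate $\Gscr$, and every $\Gscr$-orbit of spherical objects contains exactly one $E_i$.
\end{theorem}

The proof in \cite{NVdB} identifies $\Gscr$ with a fundamental group, as do Fan and Lai \cite{FanLai} for related groups. This identification requires Bridgeland's covering theorem for the space of stability conditions \cite{Bridgeland}, Kawatani's computation of the monodromy \cite{Kawatani} and, above all, the Bayer--Bridgeland theorem \cite{BB} that the covering is universal. Fan, Lee and Li \cite{FLL} have recently proposed another route to the last theorem, valid in any Picard rank. It works on a metric completion of the universal cover and depends on a convexity statement which they defer to a sequel.

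We prove Theorem \ref{thm:introfree} without any of these results. There are three steps.
\begin{enumerate}
\item List the slopes of the Harder--Narasimhan factors of all cohomology sheaves of a spherical object $S$, weighted by rank. This list has a unique median, which is the slope of a spherical bundle $E$. Unless $S$ is a shift of $E$, one of $T_E^{\pm1}$ lowers the total rank of $S$. The median also supplies ping-pong sets for the squares $T_E^2$. Both facts come from one application of the Hodge index inequality (\S\ref{sec:median}).
\item The point reflections lift to the universal cover of $\HH$ minus the root points. The lifts $t_E$ generate a free group with basis $(t_{E_i})_i$ (\S\ref{sec:plane}). Here we follow \cite{NVdB}.
\item For spherical bundles $E$, $F$ we compute $T_E(F)$ by finitely many tilts. The answer shows that the $T_E$ obey the same conjugation rule as the $t_E$, and the theorem follows (\S\ref{sec:twists}).
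\end{enumerate}

The median and the computation in the third step are the main new points. Simplifying an object by twists is an older idea, used by Ishii and Uehara \cite{IU}, by Huybrechts, Macr\`i and Stellari \cite{HMS}, and by Bapat, Deopurkar and Licata \cite{BDL}. Ping-pong for pairs of twists appears in \cite{Keating,BK}. The hearts we use were introduced in \cite{Bridgeland}, and the third step is modelled on the familiar picture of semicircular walls.

\subsection{Application to exceptional collections}
Bondal and Polishchuk \cite{BP} conjectured that any two full exceptional collections differ by mutations and shifts. This is now known to fail for some threefolds \cite{Nordskova}. The second main result of \cite{NVdB}, which extends a theorem of Polishchuk \cite{Polishchuk} on collections of bundles, confirms it for $\PP^3$, $Q_3$, $V_5$ and $V_{22}$.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intromain}
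Suppose that a smooth projective threefold $X$ has a full exceptional collection of four vector bundles. Then $B_4\ltimes\ZZ^4$ acts freely and transitively on the full exceptional collections in $\Dscr^b(X)$. Up to shifts, each of them is a strong collection of vector bundles.
\end{theorem}

As in \cite{NVdB}, we restrict to an anticanonical K3 surface and compare mutations with the Hurwitz action. One has to know that the four resulting twists form a basis of $\Gscr$. In \cite{NVdB} this is checked by computing a fundamental domain for each type of threefold. We observe instead that the rank of $\Gscr$ divides $4$ and is at least $3$. Artin's classical description of the braid group then finishes the argument.

\begin{remark}
We do not reprove the contractibility theorem of \cite{BB}. Nor do we repeat the computation in \cite{NVdB} of the degrees for which $I$ is finite, which concerns only the group $G$.
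\end{remark}

\section{Generalities}
We work over $\CC$ and all functors are derived. We write $\hom=\dim\Hom$. A \emph{heart} is the heart of a bounded t-structure, $\Hscr^j_\Ascr$ denotes cohomology with respect to a heart $\Ascr$, and $\Hscr^j$ denotes cohomology sheaves.

\subsection{Mukai vectors and rigid objects}
The Mukai vector of $M\in\Dscr^b(Y)$ is $v(M)=(r,l,s)\in\ZZ^3$, where $r=\rk M$, $c_1(M)=lH$ and $s=\operatorname{ch}_2(M)+r$. Its slope is $\mu=l/r$. The Euler form is $\chi(v,v')=rs'+r's-2\delta ll'$. If $rr'\ne0$ this can be rewritten as
\begin{equation}\label{eq:chi}
\frac{\chi(v,v')}{rr'}=\delta(\mu-\mu')^2+\frac{\chi(v,v)}{2r^2}+\frac{\chi(v',v')}{2r'^2}.
\end{equation}
A vector with $\chi(v,v)>0$ has $r\neq0$. For two such vectors \eqref{eq:chi} gives the Hodge index inequality
\begin{equation}\label{eq:hodge}
rr'\chi(v,v')>0,\qquad \chi(v,v')^2\ge\chi(v,v)\chi(v',v').
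\end{equation}
A \emph{positive root} is an integral vector with $\chi(v,v)=2$ and $r>0$. Then $rs-\delta l^2=1$, so a positive root is determined by its slope.

An object $M$ is \emph{rigid} if $\Ext^1(M,M)=0$. If a nonzero rigid object $M$ lies in a heart, then Serre duality gives
\begin{equation}\label{eq:rigid}
\chi(M,M)=2\dim\End(M)>0.
\end{equation}
An object $S$ is \emph{spherical} if $\Hom^\bullet(S,S)=\CC\oplus\CC[-2]$. Its twist
\[
T_S(M)=\cone(\Hom^\bullet(S,M)\otimes S\to M)
\]
is an autoequivalence. One has $T_S(S)=S[-1]$, $T_{S[1]}=T_S$ and $T_{\Phi(S)}=\Phi T_S\Phi^{-1}$ for every autoequivalence $\Phi$; see \cite{ST} or \cite[\S8.1]{HuybrechtsFM}. On Mukai vectors $T_S$ acts by the reflection $s_S(v)=v-\chi(v(S),v)v(S)$.

We use the following classical facts about sheaves.

\begin{theorem}[Mukai {\cite[\S\S2--3]{Mukai}}, Kuleshov \cite{Kuleshov}]\label{thm:mukai}
\leavevmode
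\begin{enumerate}
\item\label{it:mukai1} Let $0\to K'\to K\to K''\to0$ be an exact sequence of sheaves on a K3 surface. If $K$ is rigid and $\Hom(K',K'')=0$, then $K'$ and $K''$ are rigid.
\item\label{it:mukai2} A rigid torsion-free sheaf on a K3 surface is locally free.
\item On $Y$, every positive root is the Mukai vector of a unique slope stable sheaf. These are exactly the spherical sheaves on $Y$.
\end{enumerate}
\end{theorem}

In particular, distinct spherical bundles on $Y$ have distinct slopes. For the standard heart the next lemma is in \cite{IU}.

\begin{lemma}\label{lem:rigid}
Let $S$ be a spherical object on any K3 surface and let $\Ascr$ be a heart. Then $\bigoplus_j\Hscr^j_\Ascr(S)$ is rigid.
\end{lemma}
\begin{proof}
Consider the spectral sequence
\[
E_2^{p,q}=\bigoplus_j\Hom^p(\Hscr^j_\Ascr(S),\Hscr^{j+q}_\Ascr(S))\Longrightarrow\Hom^{p+q}(S,S).
\]
By Serre duality it lives in the columns $p=0,1,2$, and columns $0$ and $2$ have the same total dimension. The only differentials go from column $0$ to column $2$. The identity survives in column $0$, so something survives in column $2$ as well. All of column $1$ survives. As the abutment has dimension $2$, column $1$ is zero.
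\end{proof}

\subsection{Tilting}\label{sec:tilting}
Let $(\Tscr,\Fscr)$ be a torsion pair in a heart $\Ascr$. The objects $M$ admitting a triangle $M'\to M\to M''[-1]$ with $M'\in\Fscr$ and $M''\in\Tscr$ form a heart $\Bscr$, with $\Ascr\cap\Bscr=\Fscr$ \cite{HRS}. We call $\Bscr$ the \emph{tilt of $\Ascr$ at $\Tscr$}.

For a torsion pair $(\Tscr,\Fscr)$ in $\coh(Y)$, let $\Ascr(\Fscr)$ be the heart of complexes with $\Hscr^{-1}\in\Fscr$, $\Hscr^0\in\Tscr$ and no other cohomology. Every heart whose objects are concentrated in degrees $-1$ and $0$ has this form. If $\Fscr_1\subset\Fscr_2$, then $\Ascr(\Fscr_1)$ is the tilt of $\Ascr(\Fscr_2)$ at $(\Fscr_2\cap\Tscr_1)[1]$, and $M\in\Ascr(\Fscr_2)$ lies in $\Ascr(\Fscr_1)$ if and only if $\Hscr^{-1}(M)\in\Fscr_1$.

For $\beta\in\RR$ let $\Fscr_\beta$ consist of the torsion-free sheaves whose Harder--Narasimhan (HN) slopes are all $\le\beta$, and put $\Ascr_\beta=\Ascr(\Fscr_\beta)$. For a spherical bundle $E$ put
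\[
\Fscr_E=\{K\in\Fscr_{\mu(E)}\mid\Hom(E,K)=0\}.
\]
Thus $\Fscr_\beta\subset\Fscr_E$ for $\beta<\mu(E)$. The following lemma is well known; compare \cite{HuybrechtsAb}. We write $\add P$ for the finite direct sums of copies of $P$.

\begin{lemma}\label{lem:tilt}
Let $E$ be a spherical bundle of slope $\mu$. Put $\Ascr=\Ascr_\mu$ and $P=E[1]$.
\begin{enumerate}
\item\label{it:tilt1} $P$ is a simple object of $\Ascr$.
\item\label{it:tilt2} For $M\in\Ascr$, the only $\Ascr$-cohomology objects of $T_EM$ are $\Hscr^1_\Ascr(T_EM)=\Hom(M,P)^*\otimes P$ and $\Hscr^0_\Ascr(T_EM)$. There is an exact sequence
\[
0\to\Hom(P,M)\otimes P\to M\to\Hscr^0_\Ascr(T_EM)\to\Ext^1(P,M)\otimes P\to0.
\]
\item\label{it:tilt3} $T_E\Ascr$ is the tilt of $\Ascr$ at $\add P$, and it equals $\Ascr(\Fscr_E)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $0\to U\to P\to Q\to0$ be exact in $\Ascr$. The function $l-\mu r$ is nonnegative on $\Ascr$ and vanishes on $P$, hence on $U$. So in
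\[
0\to\Hscr^{-1}(U)\to E\to\Hscr^{-1}(Q)\to\Hscr^0(U)\to0
\]
the last sheaf has finite length, and the first is zero or has slope $\mu$. Also $\Hscr^0(Q)=0$. If $\Hscr^{-1}(U)\ne0$, it has full rank by stability of $E$, and then $Q=0$. Otherwise the bundle $E$ has finite colength in the torsion-free sheaf $\Hscr^{-1}(Q)$. The two are then equal, and $U=0$.

(2) Take $\Ascr$-cohomology of the triangle defining $T_EM$. The evaluation map $\Hom(P,M)\otimes P\to M$ is injective by (1).

(3) Since $P$ is simple and rigid, $\add P$ is a torsion class. For $M\in\Ascr$ we have $\Hom(P,\Hscr^0_\Ascr(T_EM))=\Hom(P,T_EM)=\Hom(P[1],M)=0$. So $T_E\Ascr$ is contained in the tilt, and nested hearts are equal. The objects of the tilt are concentrated in degrees $-1$ and $0$. For a sheaf $K$, the tilt contains $K[1]$ exactly when $K[1]\in\Ascr$ and $\Hom(P,K[1])=0$.
\end{proof}

\begin{lemma}\label{lem:sheaves}
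\leavevmode
\begin{enumerate}
\item\label{it:sheaves1} Let $K$ be a slope semistable sheaf with $\chi(K,K)>0$. Then one of its stable factors is a spherical bundle $E$, and $\Hom(E,K)\ne0$.
\item\label{it:sheaves2} A rigid sheaf on $Y$ is torsion-free, and each of its HN factors is a direct sum of copies of a spherical bundle.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The quantity $\chi(v,v)/2r=s-\delta\mu^2r$ is additive on sheaves of slope $\mu$. So some stable factor $E$ has $\chi(E,E)>0$. This number is even and at most $2$, so $E$ is spherical. A nonzero map from a stable factor $K'$ to $E$ induces an isomorphism $K'^{\vee\vee}\cong E$. Together with \eqref{eq:chi} this gives
\[
\hom(K,E)\le\frac{\rk K}{\rk E}<\chi(E,K)\le\hom(E,K)+\hom(K,E).
\]

(2) The torsion subsheaf and the HN factors are rigid by Theorem \ref{thm:mukai}\eqref{it:mukai1}. The former has rank $0$, so it vanishes by \eqref{eq:rigid}. Let $K$ be an HN factor and take $E$ as in (1). By Lemma \ref{lem:tilt}\eqref{it:tilt1} the map $\Hom(E,K)\otimes E\to K$ is injective, and its cokernel $K''$ lies in $\Fscr_E$. If $K''\ne0$, it is semistable of slope $\mu(E)$, and it is rigid by Theorem \ref{thm:mukai}\eqref{it:mukai1}. This contradicts (1).
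\end{proof}

\section{The median slope of a spherical object}\label{sec:median}
For $M\in\Dscr^b(Y)$ define the \emph{total rank} $\|M\|=\sum_j\rk\Hscr^j(M)$. It is subadditive on distinguished triangles.

Let $S$ be spherical. By Lemmas \ref{lem:rigid} and \ref{lem:sheaves}, the HN factors of the sheaves $\Hscr^j(S)$ are sums of spherical bundles. Let $m_E(S)$ be the total number of times that $E$ occurs in them. The object $\bigoplus_j\Hscr^j_{\Ascr_\beta}(S)$ has Mukai vector
\[
w_\beta(S)=\sum_{\mu(E)>\beta}m_E(S)v(E)-\sum_{\mu(E)\le\beta}m_E(S)v(E).
\]
As $\beta$ grows, the rank of $w_\beta(S)$ decreases in steps from $\|S\|$ to $-\|S\|$. It is never zero, because $\chi(w_\beta(S),w_\beta(S))>0$ by Lemma \ref{lem:rigid} and \eqref{eq:rigid}.

\begin{definition}
The \emph{median slope} $\med(S)$ is the least $\beta$ for which $w_\beta(S)$ has negative rank.
\end{definition}

The median slope is the slope of a spherical bundle, and it is unchanged by shifts. For a spherical bundle it is the usual slope.

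\begin{proposition}\label{prop:median}
Let $E$ be a spherical bundle and let $S$ be a spherical object which is not a shift of $E$.
\begin{enumerate}
\item\label{it:med1} If $\med(S)=\mu(E)$, then $\|T_ES\|<\|S\|$ or $\|T_E^{-1}S\|<\|S\|$.
\item\label{it:med2} There are exactly two integers $k$ with $\med(T_E^kS)\ne\mu(E)$, and they are consecutive.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mu$, $\Ascr$ and $P$ be as in Lemma \ref{lem:tilt}. For $k\in\ZZ$ put
\begin{gather*}
S_k=T_E^kS,\qquad M_k=\bigoplus_j\Hscr^j_\Ascr(S_k),\\
m_k=m_E(S_k),\qquad b_k=\dim\Ext^1(P,M_k),\qquad c_k=\chi(P,M_k).
\end{gather*}
The object $T_EM_k$ is the sum of the cohomology objects of $S_{k+1}$ for the heart $T_E\Ascr=\Ascr(\Fscr_E)$. Both $\Ascr$ and $\Ascr(\Fscr_E)$ cut the HN filtration of a rigid sheaf at slope $\mu$. The first places the copies of $E$ in degree $-1$, and the second places them in degree $0$. Hence $\hom(P,M_k)=m_k$ and $\hom(M_k,P)=\hom(T_EM_k,E)=m_{k+1}$, so that
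\begin{equation}\label{eq:c1}
c_k=m_k+m_{k+1}-b_k.
\end{equation}
For the same reason $v(T_EM_{k-1})=w_{\mu-\varepsilon}(S_k)=w_\mu(S_k)+2m_kv(E)$ for small $\varepsilon>0$. Thus $c_{k-1}=\chi(v(E),w_{\mu-\varepsilon}(S_k))$, while $c_k=-\chi(v(E),w_\mu(S_k))$. This gives
\begin{equation}\label{eq:c2}
c_{k-1}+c_k=4m_k
\end{equation}
and, by the first part of \eqref{eq:hodge},
\begin{equation}\label{eq:c3}
\med(S_k)=\mu\iff c_{k-1}>0\text{ and }c_k>0.
\end{equation}

As $P$ is simple, there are an epimorphism $M_k\to P^{m_{k+1}}$ and a monomorphism $P^{m_k}\to M_k$. They embed $\Hom(P^{m_{k+1}},P^{m_k})$ in $\End(M_k)$. We claim that the identity is not in the image. Otherwise $M_k\in\add P$, so all cohomology sheaves of $S_k$ lie in $\add E$. A nonzero map from the highest one to the lowest one gives an endomorphism of $S_k$ of negative degree, unless $S_k$ is a shifted sheaf. So $S_k$, and hence $S$, would be a shift of $E$. This proves the claim, and therefore $\dim\End(M_k)>m_km_{k+1}$. Since $M_k$ is rigid, \eqref{eq:hodge} and \eqref{eq:rigid} give $c_k^2>4m_km_{k+1}$. In particular
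\begin{equation}\label{eq:c4}
|c_k|>2\min(m_k,m_{k+1}).
\end{equation}

(1) Lemma \ref{lem:tilt}\eqref{it:tilt2} provides an exact sequence
\[
0\to M_k/P^{m_k}\to\Hscr^0_\Ascr(T_EM_k)\to P^{b_k}\to0.
\]
With $r=\rk E$, its terms have total ranks $\|S_k\|-m_kr$, $\|S_{k+1}\|-m_{k+1}r$ and $b_kr$. So $\|S_{k+1}\|-\|S_k\|$ differs from $(m_{k+1}-m_k)r$ by at most $b_kr$. If $c_k>0$, then $b_k<|m_{k+1}-m_k|$ by \eqref{eq:c1} and \eqref{eq:c4}, and so $\|S_{k+1}\|-\|S_k\|$ has the sign of $m_{k+1}-m_k$.

Now let $\med(S)=\mu$, so that $c_{-1},c_0>0$. By \eqref{eq:c2} and \eqref{eq:c4},
\[
2m_0>\min(m_{-1},m_0)+\min(m_0,m_1).
\]
Hence $m_j<m_0$ for $j=1$ or $j=-1$, and for this $j$ we get $\|S_j\|<\|S_0\|$.

(2) Choose $k$ with $m_k$ minimal. The last argument shows that $c_{k-1}$ and $c_k$ are not both positive. So $c_j<0$ for some $j$. We show by induction that $c_k>2m_k$ for all $k>j$. For $k=j+1$ this follows from \eqref{eq:c2}. If $c_k>2m_k$, then $c_k<2m_{k+1}$ by \eqref{eq:c1}, and so $c_{k+1}>2m_{k+1}$ by \eqref{eq:c2}.

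Thus a negative term of the sequence $(c_k)$ is followed only by positive ones, and so there is exactly one negative term. No term is zero by \eqref{eq:c4}. Now apply \eqref{eq:c3}.
\end{proof}

\begin{corollary}\label{cor:median}
Let $E$ range over the spherical bundles on $Y$.
\begin{enumerate}
\item\label{it:cor1} Every spherical object is taken to a spherical bundle by a product of twists $T_E^{\pm1}$. In particular the $T_E$ generate $\Gscr$.
\item\label{it:cor2} The squares $T_E^2$ freely generate a subgroup of $\Gscr$.
\item\label{it:cor3} If $S$ is spherical and $T_S^2=T_E^2$, then $S$ is a shift of $E$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Use Proposition \ref{prop:median}\eqref{it:med1} and induction on the total rank to reach some $E[n]$. Then apply $T_E^n$.

(2) By Proposition \ref{prop:median}\eqref{it:med2}, if $\med(S)\ne\mu(E)$ then $\med(T_E^{2k}S)=\mu(E)$ for all $k\ne0$. Apply a nonempty reduced word in the squares to a spherical bundle $F$ which does not occur in it. The median slope of the result is the slope of the leftmost letter, so the result is not $F$.

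(3) We have $T_E^2S=S[-2]$, so $\med(T_E^kS)$ is periodic in $k$. By Proposition \ref{prop:median}\eqref{it:med2}, $S$ must be a shift of $E$.
\end{proof}

\section{Point reflections in the hyperbolic plane and their lifts}\label{sec:plane}
\subsection{The Ford domain}\label{sec:ford}
Sending $z=x+iy$ to the line through $(1,x,\delta|z|^2)$ identifies $\HH$ with the set of lines in $\RR^3$ on which $\chi$ is positive. This is the projective model of the hyperbolic plane, so geodesics are the zero sets of linear forms. The line through $v(E)$ corresponds to $p_E$. The root points form a closed discrete set. They have distinct real parts, and their imaginary parts are at most $1$.

If $v(E)=(r,l,s)$, then $s_E$ acts on $\HH$ as the point reflection at $p_E$, namely $z\mapsto(\delta lz-s)/(\delta rz-\delta l)$. It exchanges $\infty$ and $\mu(E)$. Every element of the group $G$ generated by these maps is given by a matrix of determinant $1$ of the form
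\[
\begin{pmatrix}a&b\\ \delta c&d\end{pmatrix}\quad\text{or}\quad
\frac1{\sqrt\delta}\begin{pmatrix}\delta a&b\\ \delta c&\delta d\end{pmatrix},\qquad a,b,c,d\in\ZZ.
\]
So $G$ is discrete and the stabiliser $G_\infty$ of $\infty$ consists of integer translations. Every other element has lower left entry of absolute value at least $1$, and so moves the horodisc $\Im z>1$ off itself.

If $G_\infty$ is trivial put $\Sigma=\HH$. If it is generated by $z\mapsto z+\alpha$ with $\alpha>0$, let $\Sigma$ be any closed vertical strip of width $\alpha$. The corresponding \emph{Ford domain} is
\[
\Omega=\{z\in\Sigma\mid\Im z\ge\Im gz\text{ for all }g\in G\}.
\]
So $p_E\in\Omega$ means that $p_E\in\Sigma$ and that $\rk E$ is minimal in the orbit.

A matrix with bottom row $(c,d)$ divides $\Im z$ by $|cz+d|^2$, and our bottom rows lie in $\ZZ^2\cup\sqrt\delta\,\ZZ^2$. Hence, as $z$ ranges over a compact set, only finitely many cosets $G_\infty g$ make $\Im gz$ exceed a given positive bound. It follows that $\Omega$ is a fundamental domain whose translates are locally finite. It is an intersection of half-planes, so it is convex. Both $\Omega$ and its interior $\Omega^\circ$ are stable under moving points vertically upwards.

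\subsection{Lifting the reflections}\label{sec:lifts}
Let $\HH^0\subset\HH$ be the complement of the root points. Let $\Pi$ be the group of all lifts of elements of $G$ to the universal cover of $\HH^0$, and let $\Pi_0\subset\Pi$ be the group of deck transformations.

The \emph{slit} of $E$ is the vertical segment from $p_E$ down to the real axis. The complement $V\subset\HH$ of all slits is open and contractible. Fix a lift $\widetilde V$ of $V$. If $D$ is a small punctured disc around $p_E$, then exactly one component of the preimage of $D$ meets $\widetilde V$. Let $t_E\in\Pi$ be the lift of $s_E$ which rotates this component counterclockwise through the angle $\pi$. If $p_E$ and $p_F$ lie in the same $G$-orbit, then $t_E$ and $t_F$ are conjugate in $\Pi$.

The squares $t_E^2$ form the standard free basis of $\Pi_0$ determined by the slits. A path in the sheet $g\widetilde V$, $g\in\Pi_0$, which crosses the slit of $E$ from right to left enters the sheet $gt_E^{-2}\widetilde V$.

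Let $E$ and $F$ be spherical bundles with $\mu(E)<\mu(F)$, and define $F'$ by $p_{F'}=s_E(p_F)$. The reflection $s_E$ takes the vertical ray from $\infty$ to $p_F$ to a circular arc $\gamma$ from $\mu(E)\in\RR$ to $p_{F'}$. The only root point on $\gamma$ is $p_{F'}$. Consider the triangle with lower side $\gamma$ and third vertex $\infty$. It becomes compact after removing the horodisc $\Im z>1$ and its image under $s_E$, and these contain no root points. So its interior contains finitely many root points $p_{B_1},\dots,p_{B_n}$. We number them so that
\begin{equation}\label{eq:order}
\mu(F')<\mu(B_n)<\dots<\mu(B_1)<\mu(E).
\end{equation}

\begin{lemma}\label{lem:relation}
\leavevmode
\begin{enumerate}
\item\label{it:rel1} With this notation, $t_Et_Ft_E^{-1}=ut_{F'}u^{-1}$, where $u=t_{B_1}^{-2}\cdots t_{B_n}^{-2}$.
\item\label{it:rel2} Conjugation by $t_E$ maps $\langle t_F^2\mid\mu(F)>\mu(E)\rangle$ onto $\langle t_F^2\mid\mu(F)<\mu(E)\rangle$.
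\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take a path in $\widetilde V$ which starts just to the right of $p_E$, goes far up, moves to the right, and descends vertically to $p_F$. Its image under $t_E$ starts in $\widetilde V$ just to the left of $p_E$. It goes down beside the slit of $E$, turns close to $\mu(E)$, and follows $\gamma$ to $p_{F'}$. It crosses the slits of $B_1,\dots,B_n$, in this order and from right to left, and no others. So it reaches $p_{F'}$ in the sheet $u\widetilde V$. Both sides of the formula are the counterclockwise rotation through $\pi$ about this end of the path.

(2) The preimage of each of the half-planes $\Re z>\mu(E)$ and $\Re z<\mu(E)$ has one component meeting $\widetilde V$. The two groups are the stabilisers in $\Pi_0$ of these components, and $t_E$ maps the first component to the second.
\end{proof}

\subsection{A basis for the group of lifts}
From now on $(E_i)_{i\in I}$ is a family of spherical bundles such that the $p_{E_i}$ lie in $\Omega$ and form a set of representatives for the $G$-orbits of root points. The first part of the next proposition is the topological step of \cite{NVdB}.

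\begin{proposition}\label{prop:plane}
\leavevmode
\begin{enumerate}
\item\label{it:plane1} The $t_{E_i}$ freely generate $\Pi$.
\item\label{it:plane2} Suppose that $G$ contains a nontrivial translation, and let $\tau$ be its lift preserving $\widetilde V$. Then $3\le|I|<\infty$, and $\tau$ is conjugate to a power of the product of the $t_{E_i}$, taken in a suitable order.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The surface $W=\HH/G$ is simply connected, because $G$ is generated by elements with fixed points \cite{Armstrong}. It is not compact, because $\Omega$ is unbounded and its translates are locally finite. So $W$ is homeomorphic to the plane.

Let $x\in W$ be a branch point of order $e$. Since $G$ is the orbifold fundamental group, the winding number around $x$ gives a surjection $G\to\ZZ/e\ZZ$. It kills $s_E$ unless $p_E$ lies over $x$. As the $s_E$ generate $G$, some $p_E$ lies over $x$, and $e=2$. Hence $G$ acts freely on $\HH^0$, and $\Pi$ is the fundamental group of $W\setminus\{x_i\mid i\in I\}$, where $x_i$ is the image of $p_{E_i}$.

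The set $\Omega^\circ$ contains no root point and is stable under moving upwards, so $\Omega^\circ\subset V$. Choose a base point $y\in\Omega^\circ$ and lift it to $\widetilde V$. The geodesic segment from $y$ to $p_{E_i}$ lies in $\Omega^\circ$ except for its endpoint. So these segments project to embedded arcs $\gamma_i\subset W$ which meet only at the base point. The loop which follows $\gamma_i$ and encircles $x_i$ counterclockwise is $t_{E_i}$. For finite $J\subset I$, the loops with $i\in J$ form a standard basis of $\pi_1(W\setminus\{x_i\mid i\in J\})$. Hence there is no relation among the $t_{E_i}$, and we are done if $I$ is finite.

In general, a given loop lies in the image $C$ of the intersection of $\Omega$ with a large closed ball centred at $y$. Enlarge $C$ by the finitely many arcs $\gamma_i$ with $x_i\in C$. Every other arc meets $C$ in an initial segment and afterwards stays in one component of $W\setminus C$. Let $\widehat C$ be the union of $C$ and the bounded components of $W\setminus C$. Then $x_i\in\widehat C$ implies $\gamma_i\subset\widehat C$. The set $\widehat C$ is compact and connected, with connected complement. So it has a neighbourhood which is an open disc and contains no further punctures. The fundamental group of this punctured disc is generated by the $t_{E_i}$ with $x_i\in\widehat C$, and it contains the given loop.

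(2) The half-cylinder $\{\Im z\ge2\}/G_\infty$ embeds in the plane $W$ as a closed noncompact subset without punctures. It is therefore the outside of its boundary circle, and this circle encloses all the $x_i$. So $I$ is finite and, up to orientation, the circle is freely homotopic to the product of the $t_{E_i}$ in a suitable order. The element $\tau$ is represented by a multiple of the circle. Finally, a group generated by at most two point reflections preserves a geodesic, and a nontrivial translation does not. So $|I|\ge3$.
\end{proof}

\section{The group generated by spherical twists}\label{sec:twists}
\subsection{Twisting one spherical bundle along another}
We now prove the counterpart of Lemma \ref{lem:relation}\eqref{it:rel1} for twists. Let $\theta$ be a real linear form in the Mukai vector. Following King \cite{King}, we say that $S$ is \emph{$\theta$-semistable in a heart $\Ascr$} if $S\in\Ascr$, $\theta(S)=0$ and $\theta(U)\le0$ for all subobjects $U\subset S$ in $\Ascr$.

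\begin{lemma}\label{lem:king}
Let $\Bscr$ be the tilt of $\Ascr$ at $\Tscr$, and suppose that $\theta\ge0$ on $\Tscr$. Then an object $S\in\Ascr\cap\Bscr$ is $\theta$-semistable in $\Ascr$ if and only if it is $\theta$-semistable in $\Bscr$.
\end{lemma}
\begin{proof}
Let $U\subset S$ in $\Bscr$. It has a subobject $U_0\in\Ascr\cap\Bscr$ with quotient in $\Tscr[-1]$, so $\theta(U)\le\theta(U_0)$. The cone of $U_0\to S$ lies in $\Bscr$, so it has no $\Ascr$-cohomology in degree $-1$. Thus $U_0\subset S$ in $\Ascr$.

Conversely let $U\subset S$ in $\Ascr$, and let $U_0/U$ be the $\Tscr$-part of $S/U$. Then $\theta(U)\le\theta(U_0)$. Both $U_0$ and $S/U_0$ lie in $\Ascr\cap\Bscr$, so $U_0\subset S$ in $\Bscr$.
\end{proof}

\begin{proposition}\label{prop:relation}
In the notation of \eqref{eq:order}, $T_E(F)\cong T_{B_1}^{-2}\cdots T_{B_n}^{-2}(F')[1]$.
\end{proposition}
\begin{proof}
Put $B_0=E$, $B_{n+1}=F'$ and $\mu_k=\mu(B_k)$. Let $\theta_0(r,l,s)=l-\mu(F)r$ and $\theta=\theta_0\circ s_E$. The form $\theta$ vanishes along $\gamma$, and
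\[
\theta(0,0,1)=(\rk E)^2(\mu(F)-\mu(E))>0.
\]
Let $v$ have rank $r>0$ and slope $x\in[\mu_{n+1},\mu_0]$, and let $x+iy$ lie on the closure of $\gamma$. Subtracting $r(1,x,\delta(x^2+y^2))$ from $v$, we see that $\theta(v)$ has the sign of $\chi(v,v)-2\delta r^2y^2$. In particular $\theta(v)\le0$ if $\chi(v,v)\le0$. On a spherical bundle, $\theta$ is positive or negative according as the root point lies above or below $\gamma$. We deduce the following for $0\le k\le n$.
\begin{itemize}
\item[$(*)$] If $K\in\Fscr_{B_k}$ is slope semistable and $\mu(K)>\mu_{k+1}$, then $\theta(K)\le0$. The inequality is strict if $\chi(K,K)>0$.
\end{itemize}
Only the case $\chi(K,K)>0$ needs an argument. By Lemma \ref{lem:sheaves}\eqref{it:sheaves1}, $K$ then has a spherical stable factor $B\ne B_k$. So $\mu_{k+1}<\mu(B)<\mu_k$ and $\theta(B)<0$. Every stable factor $K'\not\cong B$ has $\chi(K',K')\le0$, and $(*)$ follows.

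Put $S_0=T_EF$ and $S_k=T_{B_k}^2S_{k-1}$. We prove by induction, for $0\le k\le n$:
\begin{itemize}
\item[$(a_k)$] $S_k$ is $\theta$-semistable in $T_{B_k}\Ascr_{\mu_k}=\Ascr(\Fscr_{B_k})$;
\item[$(b_k)$] $S_k$ is $\theta$-semistable in $\Ascr_{\mu_{k+1}}$.
\end{itemize}

\emph{Proof of $(a_0)$.} The bundle $F$ is $\theta_0$-semistable in $\coh(Y)$. This heart is the tilt of $\Ascr_{\mu_0}$ at $\Fscr_{\mu_0}[1]$, where $\theta_0\ge0$. By Lemma \ref{lem:king}, $F$ is $\theta_0$-semistable in $\Ascr_{\mu_0}$. Now apply $T_E$.

\emph{$(a_k)$ implies $(b_k)$.} Suppose that $\Hscr^{-1}(S_k)\ne0$, and let $K$ be its HN factor of largest slope. Then $K[1]\subset S_k$ in $\Ascr(\Fscr_{B_k})$, so $\theta(K)\ge0$. Since $K$ is rigid, $(*)$ gives $\mu(K)\le\mu_{k+1}$. Thus in any case $S_k\in\Ascr_{\mu_{k+1}}$.

By \S\ref{sec:tilting}, this heart is the tilt of $\Ascr(\Fscr_{B_k})$ at the class of objects $L[1]$, where $L\in\Fscr_{B_k}$ has all its HN slopes $>\mu_{k+1}$. The HN factors of such an $L$ lie in $\Fscr_{B_k}$, so $\theta(L[1])\ge0$ by $(*)$. Now Lemma \ref{lem:king} applies.

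\emph{$(b_{k-1})$ implies $(a_k)$.} The object $P=B_k[1]$ is simple in $\Ascr_{\mu_k}$ and $\theta(P)<0$. So $\Hom(S_{k-1},P)=0$, and $S'=T_{B_k}S_{k-1}$ lies in $\Ascr_{\mu_k}$ by Lemma \ref{lem:tilt}\eqref{it:tilt2}. Put $\theta'=\theta\circ s_{B_k}$. Then $S'$ is $\theta'$-semistable in $T_{B_k}\Ascr_{\mu_k}$, which is the tilt of $\Ascr_{\mu_k}$ at $\add P$. Since $\theta'(P)=-\theta(P)>0$, Lemma \ref{lem:king} shows that $S'$ is $\theta'$-semistable in $\Ascr_{\mu_k}$. Applying $T_{B_k}$ again gives $(a_k)$.

By $(b_n)$ we have $S_n\in\Ascr_{\mu(F')}$, and $v(S_n)=v(S_0)=\pm v(F')$. So $l-\mu(F')r$ vanishes on $S_n$, and hence on $\Hscr^0(S_n)$. This sheaf is torsion-free with slopes $>\mu(F')$, so it is zero. Therefore $S_n[-1]$ is a spherical sheaf of slope $\mu(F')$, which means that $S_n\cong F'[1]$.
\end{proof}

\subsection{Main result}
\begin{theorem}\label{thm:free}
The group $\Gscr$ is freely generated by the $T_{E_i}$, $i\in I$, and every $\Gscr$-orbit of spherical objects contains exactly one $E_i$. There is an isomorphism $\Pi\cong\Gscr$ sending $t_E$ to $T_E$ for every spherical bundle $E$.
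\end{theorem}
\begin{proof}
Define $\varphi:\Pi_0\to\Gscr$ by $\varphi(t_E^2)=T_E^2$. It is injective by Corollary \ref{cor:median}\eqref{it:cor2}. We claim that
\begin{equation}\label{eq:equivariant}
\varphi(t_Ext_E^{-1})=T_E\varphi(x)T_E^{-1}\qquad\text{for all }x\in\Pi_0\text{ and all }E.
\end{equation}
For fixed $E$, the elements $x$ satisfying \eqref{eq:equivariant} form a subgroup containing $t_E^2$. This subgroup is stable under conjugation by $t_E$, because $\varphi(t_E^2xt_E^{-2})=T_E^2\varphi(x)T_E^{-2}$. It contains $t_F^2$ for $\mu(F)>\mu(E)$, by Lemma \ref{lem:relation}\eqref{it:rel1} and Proposition \ref{prop:relation}. By Lemma \ref{lem:relation}\eqref{it:rel2} it contains the remaining generators of $\Pi_0$. This proves the claim.

By Proposition \ref{prop:plane}\eqref{it:plane1} we may define $\psi:\Pi\to\Gscr$ by $\psi(t_{E_i})=T_{E_i}$. Then \eqref{eq:equivariant} gives $\varphi(uxu^{-1})=\psi(u)\varphi(x)\psi(u)^{-1}$ for all $u\in\Pi$. If $\psi(u)=1$, it follows that $u$ centralises $\Pi_0$. A nontrivial element of a free group has cyclic centraliser, so $u=1$. Thus $\psi$ is injective.

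Given a spherical bundle $E$, write $t_E=ut_{E_i}u^{-1}$ and put $S=\psi(u)(E_i)$. Then
\[
T_E^2=\varphi(ut_{E_i}^2u^{-1})=\psi(u)T_{E_i}^2\psi(u)^{-1}=T_S^2.
\]
By Corollary \ref{cor:median}\eqref{it:cor3}, $S$ is a shift of $E$. Hence $\psi(t_E)=T_S=T_E$. Moreover $E$ lies in the $\Gscr$-orbit of $E_i$, since $T_E(E)=E[-1]$. Corollary \ref{cor:median}\eqref{it:cor1} now shows that $\psi$ is surjective and that every orbit contains some $E_i$. It contains only one, because $\Gscr$ acts on root points through $G$.
\end{proof}

\begin{corollary}\label{cor:translation}
Let $n\ne0$. At most one $\Phi\in\Gscr$ sends every spherical bundle $E$ to a shift of $E(nH)$. If such a $\Phi$ exists, then $\Gscr$ has a free basis $y_1,\dots,y_N$ with $N\ge3$ such that $\Phi$ is a power of $y_1\cdots y_N$ and every spherical twist is conjugate to some $y_j$.
\end{corollary}
\begin{proof}
Such a $\Phi$ acts on root points, and so on $\HH$, by $z\mapsto z+n$. Let $\tau\in\Pi$ be the lift of this translation preserving $\widetilde V$. Then $\tau t_E\tau^{-1}=t_{E(nH)}$ and $\Phi T_E\Phi^{-1}=T_{E(nH)}$ for all $E$. The nonabelian free group $\Gscr$ has trivial centre, so $\tau$ corresponds to $\Phi$ under $\Pi\cong\Gscr$. Now apply Proposition \ref{prop:plane}\eqref{it:plane2}, and take for $(y_j)_j$ a simultaneous conjugate of the $T_{E_i}$, suitably ordered.
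\end{proof}

\section{Exceptional collections on Fano threefolds}
In this section $X$ is a smooth projective threefold with a full exceptional collection of vector bundles $\Escr_0=(F_1,F_2,F_3,F_4)$. All full exceptional collections on $X$ then have length $4=\rk K_0(X)$. The generator $\sigma_j\in B_4$ replaces the pair $(E_j,E_{j+1})$ in such a collection by $(L_{E_j}E_{j+1},E_j)$, where $L_EF=\cone(\Hom^\bullet(E,F)\otimes E\to F)$. In the \emph{Hurwitz action} on tuples of elements of a group, it replaces $(g_j,g_{j+1})$ by $(g_jg_{j+1}g_j^{-1},g_j)$. We need two known results.

\begin{proposition}\label{prop:fano}
\leavevmode
\begin{enumerate}
\item\label{it:fano1} $X$ is Fano \cite[Theorem 3.4]{BP}. By the classification \cite{IP} it is of type $\PP^3$, $Q_3$, $V_5$ or $V_{22}$, and $\omega_X^{-1}$ is very ample. A very general anticanonical divisor is a K3 surface of Picard rank $1$ \cite[Theorem 7.5]{Moishezon}.
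\item\label{it:fano2} $\Ext^k(F_j,F_j\otimes\omega_X^{-n})=0$ for $k>0$ and $n\ge0$ \cite[Proposition 3.3]{BP}.
\item\label{it:fano3} Up to shifts, every collection in the $B_4$-orbit of $\Escr_0$ is strong and consists of vector bundles \cite[Assertion 9.2]{Bondal}, \cite[Theorem 2.3]{BP}, \cite[Theorem 2.2]{Polishchuk}.
\end{enumerate}
\end{proposition}

\begin{theorem}[Artin, see {\cite[Corollary 1.8.3, Theorem 1.9]{Birman}}]\label{thm:artin}
Let $y_1,\dots,y_N$ be a basis of a free group. Consider the tuples $(g_1,\dots,g_N)$ with product $y_1\cdots y_N$ whose entries are conjugate to $y_1,\dots,y_N$ in some order. The Hurwitz action of $B_N$ on these tuples is free and transitive.
\end{theorem}

The next lemma is also known. For its last part see \cite{Canonaco,AA}. We need it only on objects, where the proof is short.

\begin{lemma}\label{lem:restrict}
Let $i:Y\hookrightarrow X$ be a smooth anticanonical divisor.
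\begin{enumerate}
\item If $E$ is exceptional, then $i^*E$ is spherical.
\item If $(E,F)$ is an exceptional pair, then $i^*L_EF\cong T_{i^*E}(i^*F)$.
\item If $(E_1,\dots,E_4)$ is a full exceptional collection and $A\in\Dscr^b(Y)$, then $T_{i^*E_1}\cdots T_{i^*E_4}(A)\cong A\otimes i^*\omega_X[2]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The triangle $N\otimes\omega_X\to N\to i_*i^*N$ and Serre duality give a triangle
\begin{equation}\label{eq:restrict}
\Hom^\bullet(N,E)^*[-3]\to\Hom^\bullet(E,N)\to\Hom^\bullet(i^*E,i^*N).
\end{equation}
Taking $N=E$ and $N=F$ gives (1) and (2).

For (3), decompose $i_*A$ by maps $0=N_5\to N_4\to\dots\to N_1=i_*A$ with $\cone(N_{k+1}\to N_k)=V_k\otimes E_k$, where the $V_k$ are graded vector spaces. Put $A_k=\cone(i^*N_k\to A)$. The octahedral axiom gives a triangle $V_k\otimes i^*E_k\to A_{k+1}\to A_k$. It also gives a morphism from the pullback of the first of the triangles
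\[
N_{k+1}\to N_k\to V_k\otimes E_k,\qquad i^*N_{k+1}\to A\to A_{k+1}
\]
to the second. Apply $\Hom^\bullet(E_k,-)$ to the first and $\Hom^\bullet(i^*E_k,-)$ to the second. The induced map is an isomorphism on the left terms by \eqref{eq:restrict}, and on the middle terms by adjunction and semiorthogonality. So it identifies $V_k$ with $\Hom^\bullet(i^*E_k,A_{k+1})$, and therefore $A_k\cong T_{i^*E_k}(A_{k+1})$. Finally $A_5=A$, and $A_1=\cone(i^*i_*A\to A)\cong A\otimes i^*\omega_X[2]$ by \cite[Corollary 11.4]{HuybrechtsFM}.
\end{proof}

Fix a smooth anticanonical divisor $Y$ of Picard rank $1$. The first half of the following proof is adapted from \cite{NVdB} and the second half from \cite{Polishchuk}.

\begin{lemma}\label{lem:lift}
Let $E\in\Dscr^b(X)$ be exceptional and let $F=F_j$. If $E|_Y\cong F|_Y$, then $E\cong F$.
\end{lemma}
\begin{proof}
The set of points near which $E$ is not a vector bundle in degree $0$ is closed and misses the ample divisor $Y$. So it is finite. Given $x\in X$, choose a smooth anticanonical divisor $Y'$ through $x$. The cohomology sheaves of the spherical object $E|_{Y'}$ and their torsion subsheaves are rigid, by Lemma \ref{lem:rigid} and Theorem \ref{thm:mukai}\eqref{it:mukai1}. A rigid sheaf of finite length is zero by \eqref{eq:rigid}. So $E|_{Y'}$ is a torsion-free rigid sheaf, and it is locally free by Theorem \ref{thm:mukai}\eqref{it:mukai2}. Hence $E$ is a vector bundle near every $x$.

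Put $K=F^\vee\otimes E$. Proposition \ref{prop:fano}\eqref{it:fano2} gives $H^1(Y,F^\vee\otimes F(nY)|_Y)=0$ for $n\ge1$. By Serre duality on $Y$, we get $H^1(Y,K(-nY)|_Y)=0$. So the maps
\[
H^1(X,K(-(n+1)Y))\to H^1(X,K(-nY))
\]
are surjective for $n\ge1$. These groups vanish for $n\gg0$, so $H^1(X,K(-Y))=0$. The isomorphism $F|_Y\to E|_Y$ therefore extends to a map $F\to E$. Its determinant has no zeros on the ample divisor $Y$, and so has no zeros at all.
\end{proof}

\begin{theorem}\label{thm:main}
The group $B_4\ltimes\ZZ^4$ acts freely and transitively on the full exceptional collections in $\Dscr^b(X)$. Up to shifts, each of them is a strong collection of vector bundles.
\end{theorem}
\begin{proof}
To a full exceptional collection $\Escr=(E_1,\dots,E_4)$ attach the tuple
\[
T(\Escr)=(T_{E_1|_Y},\dots,T_{E_4|_Y})\in\Gscr^4.
\]
It is unchanged by shifts. By Lemma \ref{lem:restrict}, the map $\Escr\mapsto T(\Escr)$ is $B_4$-equivariant, and the product $\Phi$ of the four twists satisfies the hypothesis of Corollary \ref{cor:translation}. So $\Phi$ does not depend on $\Escr$, and $\Phi=(y_1\cdots y_N)^k$ with $N\ge3$.

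The homomorphism $\Gscr\to\ZZ$ sending each $y_j$ to $1$ sends every spherical twist to $1$. Hence $kN=4$, which forces $N=4$ and $k=1$. Passing to the abelianisation of $\Gscr$, we see that the entries of $T(\Escr)$ are conjugate to $y_1,\dots,y_4$ in some order. By Theorem \ref{thm:artin} there is exactly one $\sigma\in B_4$ with $T(\sigma\Escr)=T(\Escr_0)$.

By Corollary \ref{cor:median}\eqref{it:cor3} and Lemma \ref{lem:lift}, this equality holds if and only if $\sigma\Escr$ and $\Escr_0$ agree up to shifts. So exactly one element of $B_4\ltimes\ZZ^4$ takes $\Escr$ to $\Escr_0$. The last assertion follows from Proposition \ref{prop:fano}\eqref{it:fano3}.
\end{proof}

\begin{remark}
Hurwitz moves take bases to bases. So the proof also shows that the four twists attached to any full exceptional collection on $X$ freely generate $\Gscr$.
\end{remark}

\end{document}
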